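\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ka}{\overline{\kappa}}
\newcommand{\Lloc}{L_{1,\mathrm{loc}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Trace theorems for arbitrary monotone kernels]{Trace theorems for Volterra-type equations with arbitrary monotone kernels}
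\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the space of initial values for evolution equations whose time derivative is given by an arbitrary nonincreasing kernel, with or without a first-order term. The norm in time may be any lattice norm in which Hardy's inequality holds. This removes both scaling hypotheses from the trace and extension theorems of Choi, Lee, Seo, and Woo, and it covers distributed-order derivatives and the Caputo derivative of critical order. A weight admits the trace estimate uniformly for all kernels and all initial times if and only if it belongs to Sawyer's class $A_p^-$. We also allow different norms for the solution and its derivative. Finally, a smoothing estimate valid for every inverse subordinator shows that the solution operator of the Cauchy problem is a linear extension operator.
\end{abstract}

\maketitle
\tableofcontents

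\section{Introduction and Main results}

This paper studies the initial values of solutions to
\begin{equation}\label{eq:main}
\partial_t^{b,\kappa}u(t)=f(t),\quad t\in I:=(0,T),\qquad u(0)=a,
\end{equation}
where $0<T\le\infty$ and
$$
\partial_t^{b,\kappa}u(t):=\partial_t\left(b\,(u(t)-a)+\int_0^t\kappa(t-s)(u(s)-a)\dd s\right).
$$
We call the pair $(b,\kappa)\ne(0,0)$ \emph{admissible} if $b\ge0$ and $\kappa:\bR_+\to[0,\infty)$ is nonincreasing, right-continuous, and integrable on $(0,1)$. A kernel given only on $I$ may be extended by zero. The pair $(1,0)$ gives the local derivative $\partial_t$. The pair $(0,t^{-\alpha}/\Gamma(1-\alpha))$ gives the Caputo derivative $\partial_t^\alpha$ of order $\alpha\in(0,1)$.

Let $(X_0,X_1)$ be an interpolation couple of Banach spaces. We call $(u,f,a)$ a \emph{solution} of \eqref{eq:main} if $u:I\to X_0$ and $f:I\to X_1$ are Bochner integrable on $(0,t)$ for each $t\in I$, $a\in X_0+X_1$, and
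\begin{equation}\label{eq:int}
b\,(u(t)-a)+\int_0^t\kappa(t-s)(u(s)-a)\dd s=\int_0^tf(s)\dd s\quad\text{for a.e. }t\in I.
\end{equation}
The trace problem asks which $a$ occur when $u$ and $f$ range over prescribed function spaces. The answer is expressed through Peetre's functional
$$
K(\tau,a):=\inf\{\|x\|_{X_0}+\tau\|y\|_{X_1}:a=x+y\},\qquad\tau>0.
$$

The closest earlier result is due to Choi, Lee, Seo, and Woo \cite{CLSW}. They take $T=\infty$, $p\in(1,\infty)$, and a Muckenhoupt weight $w\in A_p$, and they measure $\|u\|_{X_0}$ and $\|f\|_{X_1}$ in $L_p(\bR_+,w\dd t)$. Put
$$
W(t):=\int_0^tw(s)\dd s,\qquad\kappa^{-1}(\tau):=\inf\{t>0:\kappa(t)\le\tau\},\qquad\kappa^*(t):=\kappa^{-1}(1/t).
$$
For a positive function $g$, write $g\in\cI_o(c_1,c_2)$ if there is $\varepsilon>0$ such that $\lambda^{c_1+\varepsilon}\lesssim g(\lambda t)/g(t)\lesssim\lambda^{c_2-\varepsilon}$ for all $t>0$ and $\lambda\ge1$. Under the hypotheses
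\begin{equation}\label{eq:H}
b=0,\qquad\kappa\in\cI_o(-1,0),\qquad W\circ\kappa^*\in\cI_o(0,p),
\end{equation}
they prove that the trace space is given by the norm
\begin{equation}\label{eq:oldnorm}
\left(\int_0^\infty W\big(\kappa^{-1}(\tau)\big)K(\tau,a)^p\,\frac{\mathrm d\tau}{\tau}\right)^{1/p}.
\end{equation}
They treat the local derivative separately, and they obtain trace estimates on finite intervals when $X_0\subset X_1$.

The first two conditions in \eqref{eq:H} exclude $\partial_t+\partial_t^\alpha$, the distributed-order derivative $\int_0^1\partial_t^\alpha\dd\alpha$, the tempered kernel $t^{-\alpha}\ee^{-t}$ on the half line, and all logarithmic or bounded kernels. The third condition ties the weight to the kernel. For $\partial_t^\alpha$ and $w=|t|^\gamma$ it reads $\alpha>(1+\gamma)/p$. We show that all three conditions can be dropped, provided that $\kappa$ is replaced by the average
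\begin{equation}\label{eq:kbar}
\ka(t):=\frac1t\left(b+\int_0^t\kappa(s)\dd s\right).
\end{equation}

We recall some other related work. For the local derivative, the problem is that of Lions' trace method. Kalyabin \cite{Kal} studied this method with arbitrary weights. Chill and Kr\'ol \cite{CK} proved that it agrees with the $K$-method in every Banach function space on which Hardy's operator is bounded. Thus the case $(b,\kappa)=(1,0)$ of Theorems \ref{thm:trace} and \ref{thm:ext} below is known, and our contribution there concerns $\kappa\ne0$. For Volterra equations and fractional smoothness in time, trace theorems with no weight or with power weights were obtained by Zacher \cite{Zac}, Meyries and Schnaubelt \cite{MS}, Meyries and Veraar \cite{MV}, and Agresti, Lindemulder, and Veraar \cite{ALV}. These results require the order to exceed $(1+\gamma)/p$. Kim and Woo \cite{KW} identified the trace space for $\partial_t^\alpha$ and weighted Sobolev spaces in the same range. They also showed that the initial value is still well defined at the critical order $\alpha=(1+\gamma)/p$. We are not aware of an earlier description of the trace space at that order, or for kernels without power-type scaling.

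\subsection{Main results}
Let $E$ be a Banach function space on $I$. This means that $E$ is a Banach space of measurable functions in which $|g|\le|h|$ and $h\in E$ imply $g\in E$ and $\|g\|_E\le\|h\|_E$. We write $E(X)$ for the space of strongly measurable $u:I\to X$ with $\|u(\cdot)\|_X\in E$. Hardy's operator is
$$
Ph(t):=\frac1t\int_0^th(s)\dd s.
$$
When we say that $P$ is bounded on $E$, we include the requirement $E\subset\Lloc$. Here $\Lloc$ consists of the functions that are integrable on $(0,t)$ for each $t\in I$. Define
$$
(X_0,X_1)_{\ka,E}:=\{a\in X_0+X_1:K(\ka(\cdot),a)\in E\},\qquad\|a\|_{\ka,E}:=\|K(\ka(\cdot),a)\|_E.
$$
Unless stated otherwise, the admissible pair, the couple, and $T\in(0,\infty]$ are arbitrary.

\begin{thm}[Trace theorem]\label{thm:trace}
Every solution $(u,f,a)$ of \eqref{eq:main} satisfies
\begin{equation}\label{eq:ptrace}
K(\ka(t),a)\le\frac2t\int_0^t\big(\|u(s)\|_{X_0}+\|f(s)\|_{X_1}\big)\dd s,\qquad t\in I.
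\end{equation}
Consequently, if $P$ is bounded on $E$, $u\in E(X_0)$, and $f\in E(X_1)$, then $a\in(X_0,X_1)_{\ka,E}$ and
$$
\|a\|_{\ka,E}\le2\|P\|_{E\to E}\big(\|u\|_{E(X_0)}+\|f\|_{E(X_1)}\big).
$$
\end{thm}

\begin{thm}[Extension theorem]\label{thm:ext}
Let $E\subset\Lloc$ and $a\in(X_0,X_1)_{\ka,E}$. Then there is a solution $(u,f,a)$ of \eqref{eq:main} with
\begin{equation}\label{eq:pext}
\|u(t)\|_{X_0}+\|f(t)\|_{X_1}\le20\,K(\ka(t),a)\quad\text{for a.e. }t\in I
\end{equation}
and
$$
\|u\|_{E(X_0)}+\|f\|_{E(X_1)}\le20\,\|a\|_{\ka,E}.
$$
If $\ka\notin E$, then moreover $\|u(t)-a\|_{X_1}\to0$ as $t\downarrow0$.
\end{thm}

Hence $(X_0,X_1)_{\ka,E}$ is the exact trace space whenever $P$ is bounded on $E$. The constants involve neither the kernel nor the couple, and no embedding between $X_0$ and $X_1$ is needed on finite intervals. For $E=L_p(I,w\dd t)$ with $1<p<\infty$, Muckenhoupt's theorem \cite{Muc} says that $P$ is bounded if and only if
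$$
\sup_{r\in I}\left(\int_r^T\frac{w(t)}{t^p}\dd t\right)\left(\int_0^rw(t)^{-\frac1{p-1}}\dd t\right)^{p-1}<\infty.
$$
This holds for every $A_p$ weight and for every positive nonincreasing weight. For $A_p$ weights the norm can be put in the form \eqref{eq:oldnorm}.

\begin{corollary}[$A_p$ weights; half line]\label{cor:Ap}
Let $T=\infty$, $p\in(1,\infty)$, $w\in A_p$, and $E=L_p(\bR_+,w\dd t)$. For every admissible $(b,\kappa)$ and every $a\in X_0+X_1$,
$$
\inf\big(\|u\|_{E(X_0)}+\|f\|_{E(X_1)}\big)\simeq_{p,[w]_{A_p}}\left(\int_0^\infty W\big(\ka^{\,-1}(\tau)\big)K(\tau,a)^p\,\frac{\mathrm d\tau}{\tau}\right)^{1/p},
$$
where the infimum runs over all solutions $(u,f,a)$ of \eqref{eq:main}.
\end{corollary}

\begin{rem}
If $b=0$ and $\kappa\in\cI_o(-1,0)$, then $\kappa\le\ka\le N\kappa$ for some $N$. Therefore $\kappa^{-1}(\tau)\le\ka^{\,-1}(\tau)\le\kappa^{-1}(\tau/N)$, and the norm in Corollary \ref{cor:Ap} is equivalent to \eqref{eq:oldnorm}. Under \eqref{eq:H} we also have $\ka\notin E$, because $\int_0^\infty\kappa^pw\dd t=p\int_0^\infty\tau^{p-1}W(\kappa^{-1}(\tau))\dd\tau=\infty$. So the trace and extension theorems of \cite{CLSW} are recovered. In general $\ka$ is not comparable to $\kappa$; see Example \ref{ex:dist}.
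\end{rem}

The condition $w\in A_p$ does not single out an initial time. The next theorem finds the largest class of weights with this feature for which the trace estimate holds for all kernels. Recall that $w$ belongs to Sawyer's class $A_p^-$, which strictly contains $A_p$, if
$$
\sup_{x\in\bR,\,h>0}\left(\frac1h\int_x^{x+h}w(t)\dd t\right)\left(\frac1h\int_{x-h}^xw(t)^{-\frac1{p-1}}\dd t\right)^{p-1}<\infty.
$$

\begin{thm}[Optimal class of weights]\label{thm:weights}
Let $T=\infty$ and $p\in(1,\infty)$. Let $w$ be locally integrable and a.e. positive on $\bR$, and put $E_y:=L_p(\bR_+,w(y+t)\dd t)$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a constant $C$ such that
\begin{equation}\label{eq:shift}
\|a\|_{\ka,E_y}\le C\big(\|u\|_{E_y(X_0)}+\|f\|_{E_y(X_1)}\big)
\end{equation}
for all $y\in\bR$, all admissible pairs, all couples, and all solutions of \eqref{eq:main}.
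\item The same holds for the pair $(1,0)$ and all couples of one-dimensional spaces.
\item $w\in A_p^-$.
\end{enumerate}
\end{thm}

The extension in Theorem \ref{thm:ext} need not depend linearly on $a$. For the couples that arise from parabolic problems we obtain a linear one. Let $-A$ generate a bounded analytic $C_0$-semigroup on a Banach space $X$, so that
\begin{equation}\label{eq:analytic}
\|\ee^{-rA}\|\le M,\qquad\|A\ee^{-rA}\|\le M/r,\qquad r>0.
\end{equation}
We equip $D(A)$ with the graph norm. Let $L_t$ be the inverse subordinator associated with $(b,\kappa)$ (see Section \ref{sec:prob}), and put
$$
R(t)a:=\bE\big[\ee^{-L_tA}a\big].
$$

\begin{thm}[Linear extension theorem]\label{thm:linear}
Assume \eqref{eq:analytic}.
\begin{enumerate}[(i)]
\item For every $t>0$, we have $R(t)X\subset D(A)$ and $\|AR(t)\|\le15M\,\ka(t)$.
\item Let $P$ be bounded on $E$, and let either $T<\infty$ or $A$ be invertible. For $a\in X$, the problem
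$$
\partial_t^{b,\kappa}u+Au=0,\qquad u(0)=a,
$$
has a solution $u\in E(D(A))$ if and only if $a\in(D(A),X)_{\ka,E}$. In that case $R(\cdot)a$ is such a solution, and $\|R(\cdot)a\|_{E(D(A))}\simeq\|a\|_{\ka,E}$.
\end{enumerate}
\end{thm}

For scalar $A\ge0$, bounds of the type (i) are known; see Vergara and Zacher \cite{VZ} and \cite[Section 2]{CLSW}. For operators, (i) does not follow by taking norms under the expectation, because $\bE[1/L_t]=\infty$ whenever $\kappa(t)>0$.

\begin{rem}
The functions $u$ and $f$ may also be measured in different spaces, for instance in $L_{p_0}(w_0\dd t)$ and $L_{p_1}(w_1\dd t)$ with unrelated weights $w_i\in A_{p_i}$. This is done in Section \ref{sec:two}. Appendix \ref{sec:ex} computes several trace spaces, including the one for the critical Caputo derivative.
\end{rem}

We comment on the origin of the arguments. The trace estimate comes from the integrated equation and Hardy's inequality, in the spirit of \cite{KW}. For the extension we average an almost optimal decomposition of $a$. This is the classical device for the local derivative (see \cite[Section 2]{CK}), and it replaces the $J$-method used in \cite{CLSW}. The new step is Lemma \ref{lem:deriv}, which bounds every admissible derivative of this average pointwise. The representation of solutions by $R(t)$ is known; see \cite{Chen} and \cite[Section 4]{Pru}. Our proof of Theorem \ref{thm:linear}-$(i)$ starts from the standard splitting of a subordinator into small and large jumps, and then isolates the first large jump.

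\section*{Notations}

$\bullet$ $\bR_+:=(0,\infty)$, and $\one_B$ is the indicator of a set $B$.

$\bullet$ The symbols $\wedge$ and $\vee$ denote the minimum and the maximum.

$\bullet$ $F\lesssim G$ means $F\le NG$, and $F\simeq G$ means $F\lesssim G\lesssim F$. Subscripts list the parameters on which $N$ depends.

$\bullet$ $\cL[g](\lambda):=\int_0^\infty\ee^{-\lambda t}g(t)\dd t$.

$\bullet$ We set $\inf\emptyset=\infty$, $1/\infty=0$, $0\cdot\infty=0$, and $\|h\|_E=\infty$ if $h\notin E$.

\section{Preliminaries}

\subsection{Admissible kernels and their averages}
Fix an admissible pair, and put $k(t):=t\,\ka(t)=b+\int_0^t\kappa(s)\dd s$. The function $k$ is positive, nondecreasing, and concave on $\bR_+$. Hence
\begin{equation}\label{eq:mono}
\ka(t)\le\ka(s)\le\frac ts\,\ka(t),\qquad0<s\le t.
\end{equation}
Let $\mu$ be the measure on $(0,\infty]$ with $\mu((s,\infty])=\kappa(s)$ for $s>0$. It has mass $\kappa(\infty)$ at the point $\infty$. By Fubini's theorem,
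\begin{equation}\label{eq:kmu}
\ka(t)=\frac bt+\int_{(0,\infty]}\Big(1\wedge\frac rt\Big)\mu(\mathrm dr).
\end{equation}

\begin{lem}\label{lem:deriv}
Let $m:I\to[0,\infty)$ be nondecreasing with $\ka m\in\Lloc$. Let $X$ be a Banach space, and let $z:I\to X$ be strongly measurable with $\|z(t)\|\le m(t)$ for all $t\in I$. Put
$$
v(t):=\frac2t\int_{t/2}^tz(s)\dd s.
$$
Then $\|v(t)\|\le m(t)$, and there is a strongly measurable $g:I\to X$ such that $\|g\|\le8\,\ka m$ a.e. and
\begin{equation}\label{eq:deriv}
b\,v(t)+\int_0^t\kappa(t-s)v(s)\dd s=\int_0^tg(s)\dd s,\qquad t\in I.
\end{equation}
\end{lem}

\begin{proof}
The bound on $v$ follows from the monotonicity of $m$. On compact subintervals of $I$, the function $v$ is an indefinite integral of
$$
v'(t)=\frac{2z(t)-z(t/2)-v(t)}t,\qquad\text{and}\qquad\|v'(t)\|\le\frac{4m(t)}t.
$$
Extend $v$ by zero to $[-\infty,0]$. If $r\le t/2$, then integrating $v'$ gives $\|v(t)-v(t-r)\|\le8m(t)r/t$. If $r>t/2$, then $\|v(t)-v(t-r)\|\le2m(t)$. In both cases,
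\begin{equation}\label{eq:diff}
\|v(t)-v(t-r)\|\le8m(t)\Big(1\wedge\frac rt\Big),\qquad t\in I,\ r\in(0,\infty].
\end{equation}
Define $g$ by the Marchaud-type formula
$$
g(t):=b\,v'(t)+\int_{(0,\infty]}\big(v(t)-v(t-r)\big)\mu(\mathrm dr).
$$
By \eqref{eq:kmu} and \eqref{eq:diff}, we have $\|g\|\le8\,\ka m$.

Since $\ka m\in\Lloc$, the same two formulas justify Fubini's theorem in the first equality below:
\begin{align*}
\int_0^t\int_{(0,\infty]}\big(v(s)-v(s-r)\big)\mu(\mathrm dr)\dd s
&=\int_{(0,\infty]}\int_0^tv(s)\one_{\{r>t-s\}}\dd s\,\mu(\mathrm dr)\\
&=\int_0^t\kappa(t-s)v(s)\dd s.
\end{align*}
The second equality holds because $v$ is bounded on $(0,t)$ and $\kappa$ is integrable there. This proves \eqref{eq:deriv} if $b=0$.

If $b>0$, then $m(s)/s\le\ka(s)m(s)/b$ is integrable near $0$. Hence $v'$ is integrable near $0$, and $m(0+)=0$. It follows that $v(0+)=0$ and $\int_0^tb\,v'(s)\dd s=b\,v(t)$, which gives \eqref{eq:deriv} in this case too.
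\end{proof}

\subsection{Volterra-type equations and inverse subordinators}\label{sec:prob}
The function
\begin{equation}\label{eq:phi}
\phi(\lambda):=b\lambda+\int_{(0,\infty]}(1-\ee^{-\lambda r})\,\mu(\mathrm dr)=\lambda\big(b+\cL[\kappa](\lambda)\big)
\end{equation}
is a Bernstein function, and every nonzero Bernstein function arises in this way. Let $S=(S_r)_{r\ge0}$ be the possibly killed subordinator with $\bE[\ee^{-\lambda S_r}]=\ee^{-r\phi(\lambda)}$ for $\lambda>0$; see \cite[Chapters 3 and 5]{SSV}. We regard killing as a jump of size $\infty$. The inverse subordinator is
$$
L_t:=\inf\{r\ge0:S_r>t\}.
$$
Almost surely, $0<L_t<\infty$ for all $t>0$, and $t\mapsto L_t$ is right-continuous.

Assume \eqref{eq:analytic}. Then $\|R(t)\|\le M$, the map $t\mapsto R(t)x$ is right-continuous for each $x\in X$, and $R(t)$ commutes with $A$ on $D(A)$. The next statement is essentially \cite[Theorem 2.3]{Chen}. We include a proof so that all admissible pairs are covered.

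\begin{prop}\label{prop:solve}
If $x\in D(A)$, then \eqref{eq:int} holds on $\bR_+$ with $u=R(\cdot)x$, $f=-Au$, and $a=x$.
\end{prop}

\begin{proof}
We have $\{r<L_t\}\subset\{S_r\le t\}\subset\{r\le L_t\}$ and $\bP(S_r\le t)\le\ee^{1-r\phi(1/t)}$. Taking expectations in $\ee^{-L_tA}x=x-\int_0^{L_t}\ee^{-rA}Ax\dd r$ therefore gives
$$
u(t)=x-\int_0^\infty\bP(S_r\le t)\,\ee^{-rA}Ax\dd r.
$$
The Laplace transform of $t\mapsto\bP(S_r\le t)$ is $\lambda^{-1}\ee^{-r\phi(\lambda)}$. Hence
$$
\cL[u](\lambda)=\frac1\lambda\big(x-(\phi(\lambda)+A)^{-1}Ax\big)=\frac{\phi(\lambda)}\lambda(\phi(\lambda)+A)^{-1}x.
$$
Since $u$ is bounded in $D(A)$, we get $\phi(\lambda)\cL[u-x](\lambda)=-\cL[Au](\lambda)$. Divide by $\lambda$, and use \eqref{eq:phi} and the injectivity of the Laplace transform.
\end{proof}

\begin{prop}\label{prop:smooth}
For all $t>0$ and $x\in D(A)$, we have $\|AR(t)x\|\le15M\,\ka(t)\|x\|$.
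\end{prop}

\begin{proof}
Let $\|x\|=1$. Put $G(r):=A\ee^{-rA}x$ for $0\le r<\infty$, and $G(\infty):=0$. Then $G$ is bounded, $\|G(r)\|\le M/r$, and $AR(t)x=\bE[G(L_t)]$. Set
$$
\delta:=\frac t3,\qquad\beta:=\frac1\delta\Big(b+\int_{(0,\delta]}r\,\mu(\mathrm dr)\Big),\qquad\nu:=\mu((\delta,\infty]).
$$
By \eqref{eq:kmu} and \eqref{eq:mono},
\begin{equation}\label{eq:betanu}
\beta+\nu=\ka(\delta)\le3\,\ka(t).
\end{equation}
Write $S=Y+Z$ with $Y$ and $Z$ independent. Here $Y$ is the subordinator with drift $b$ and L\'evy measure $\mu|_{(0,\delta]}$, and $Z$ is a compound Poisson process of rate $\nu$ with jumps in $(\delta,\infty]$. For $y\in[-\infty,\infty)$, let
$$
\ell(y):=\inf\{r\ge0:Y_r>y\}\in[0,\infty].
$$

\textbf{Step 1) The small jumps.} Since $\bE[Y_r]=\beta\delta r$, Markov's inequality gives $\bP(Y_r\ge\delta)\le\beta r$. Suppose that $Y_r>t=3\delta$. Then $\ell(\delta)\le r$. The jumps of $Y$ are at most $\delta$, so $Y_{\ell(\delta)}\le2\delta$, and therefore $Y_{\ell(\delta)+r}-Y_{\ell(\delta)}>\delta$. By right-continuity, $\ell(\delta)\le r$ implies $Y_r\ge\delta$. The strong Markov property now yields
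$$
\bP(\ell(t)<r)\le\bP(Y_r>t)\le\bP(Y_r\ge\delta)^2\le1\wedge(\beta r)^2.
$$
Consequently,
\begin{equation}\label{eq:small}
\bE\Big[\frac1{\ell(t)}\Big]=\int_0^\infty\bP(\ell(t)<r)\,\frac{\mathrm dr}{r^2}\le2\beta.
\end{equation}
If $\nu=0$, then $L_t=\ell(t)$, and the assertion follows from \eqref{eq:betanu} and \eqref{eq:small}. From now on, let $\nu>0$.

\textbf{Step 2) Reduction to one large jump.} Let $\zeta_1<\zeta_2$ be the first two times of the Poisson process driving $Z$, and let $J$ be the size of the first jump. Put
$$
L':=\zeta_1\vee\ell(t-J),\qquad\rho:=\ell(t)\wedge\zeta_2.
$$
For $r<\rho$, we have $Y_r\le t$ and $S_r=Y_r+J\one_{\{r\ge\zeta_1\}}$. Thus the sets
$$
\{r:S_r>t\}\qquad\text{and}\qquad\{r:r\ge\zeta_1,\ Y_r>t-J\}
$$
have the same intersection with $[0,\rho)$. Their infima are $L_t$ and $L'$, respectively. So either $L_t=L'$, or both are at least $\rho$. In either case,
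$$
\|G(L_t)-G(L')\|\le\frac{2M}\rho\le2M\Big(\frac1{\ell(t)}+\frac1{\zeta_2}\Big).
$$
The density of $\zeta_2$ is $\nu^2r\ee^{-\nu r}$, so $\bE[1/\zeta_2]=\nu$. Together with \eqref{eq:small}, this gives
\begin{equation}\label{eq:error}
\bE\|G(L_t)-G(L')\|\le(4\beta+2\nu)M.
\end{equation}

\textbf{Step 3) The first large jump.} The time $\zeta_1$ is exponential with rate $\nu$, and $G(r)=-\frac{\mathrm d}{\mathrm dr}\ee^{-rA}x$. For fixed $s\in[0,\infty)$, integration by parts gives
\begin{align*}
\bE[G(\zeta_1\vee s)]&=(1-\ee^{-\nu s})G(s)+\int_s^\infty\nu\ee^{-\nu r}G(r)\dd r\\
&=(1-\ee^{-\nu s})G(s)+\nu\ee^{-\nu s}\ee^{-sA}x-\int_s^\infty\nu^2\ee^{-\nu r}\ee^{-rA}x\dd r.
\end{align*}
Each of the last three terms has norm at most $\nu M$. For $s=\infty$ the expectation is zero. Since $\zeta_1$ is independent of $\ell(t-J)$, we obtain $\|\bE[G(L')]\|\le3\nu M$. Combining this with \eqref{eq:error} and \eqref{eq:betanu}, we conclude that
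$$
\|AR(t)x\|\le(4\beta+5\nu)M\le15M\,\ka(t).\qedhere
$$
\end{proof}

\begin{rem}
As in \cite{CLSW}, our results apply to the Volterra form of the equation. The measure $U(\mathrm ds):=\int_0^\infty\bP(S_r\in\mathrm ds)\dd r$ on $[0,\infty)$ has Laplace transform $1/\phi$. By \eqref{eq:phi}, its convolution with $b\delta_0+\kappa(s)\dd s$ is Lebesgue measure, where $\delta_0$ is the unit mass at $0$. Convolving \eqref{eq:int} with $U$ gives
$$
\int_0^t(u(s)-a)\dd s=\int_0^tU([0,t-s])f(s)\dd s.
$$
Conversely, convolving this identity with $b\delta_0+\kappa(s)\dd s$ and differentiating gives back \eqref{eq:int}.
\end{rem}

\section{Real interpolation with a function space parameter}

We use the elementary inequalities
\begin{equation}\label{eq:K}
K(\sigma,a)\le K(\tau,a)\le\frac\tau\sigma K(\sigma,a),\qquad0<\sigma\le\tau,
\end{equation}
and the fact that $K(\tau,a)>0$ for $a\ne0$. No equivalence between the $K$- and $J$-methods is needed.

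\begin{lem}\label{lem:select}
For each $a\in X_0+X_1$, there are strongly measurable $a_i:I\to X_i$, $i=0,1$, such that
$$
a=a_0(t)+a_1(t),\qquad\|a_0(t)\|_{X_0}+\ka(t)\|a_1(t)\|_{X_1}\le2K(\ka(t),a),\qquad t\in I.
$$
\end{lem}

\begin{proof}
Let $\tau_j:=2^{j/2}$ for $j\in\bZ$. Choose decompositions $a=x_j+y_j$ with $\|x_j\|_{X_0}+\tau_j\|y_j\|_{X_1}\le\sqrt2\,K(\tau_j,a)$. Put $(a_0(t),a_1(t)):=(x_j,y_j)$ whenever $\tau_j\le\ka(t)<\tau_{j+1}$, and use \eqref{eq:K}.
\end{proof}

\begin{prop}\label{prop:norm}
Let $p\in(1,\infty)$ and $w\in A_p$. For every admissible pair and every $a\in X_0+X_1$,
$$
\int_0^\infty K(\ka(t),a)^pw(t)\dd t\simeq_{p,[w]_{A_p}}\int_0^\infty W\big(\ka^{\,-1}(\tau)\big)K(\tau,a)^p\,\frac{\mathrm d\tau}\tau.
$$
\end{prop}

\begin{proof}
We may assume that $a\ne0$. Put $\omega(\tau):=W(\ka^{\,-1}(\tau))=\int_{\{\ka>\tau\}}w\dd t$. By \eqref{eq:K}, we have $K(s,a)^p\le p\int_0^sK(\tau,a)^p\,\mathrm d\tau/\tau$. Take $s=\ka(t)$ and apply Fubini's theorem. This shows that the left side is at most $p$ times the right side.

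For the converse, H\"older's inequality and the $A_p$ condition on $(0,t)$ give
$$
\int_{t/2}^tw(s)\dd s\ge2^{-p}[w]_{A_p}^{-1}W(t).
$$
By iteration, there is $\Lambda=\Lambda(p,[w]_{A_p})>1$ with $W(t/\Lambda)\le W(t)/2$ for all $t$. In particular, $W(\infty)=\infty$. If $\kappa(\infty)>0$, the left side is therefore infinite, and nothing remains to be proved.

Let $\kappa(\infty)=0$. Then $\ka(\infty)=0$, so $\omega$ is finite. By \eqref{eq:mono}, $\ka(t)>\Lambda\tau$ implies $\ka(\Lambda t)>\tau$. Hence $\ka^{\,-1}(\Lambda\tau)\le\ka^{\,-1}(\tau)/\Lambda$ and $\omega(\Lambda\tau)\le\omega(\tau)/2$. It follows that
$$
\omega(\tau)\le2\big(\omega(\tau)-\omega(\Lambda\tau)\big)=2\int_{\{\tau<\ka\le\Lambda\tau\}}w\dd t.
$$
By Fubini's theorem, the right side is at most
$$
2\int_0^\infty\int_{\ka(t)/\Lambda}^{\ka(t)}K(\tau,a)^p\,\frac{\mathrm d\tau}\tau\,w(t)\dd t\le2\log\Lambda\int_0^\infty K(\ka(t),a)^pw(t)\dd t.\qedhere
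$$
\end{proof}

\section{Proof of Main Results}

\subsection{Proof of Theorems \ref{thm:trace} and \ref{thm:ext}: trace and extension}

\subsubsection{Proof of Theorem \ref{thm:trace}}
Integrating \eqref{eq:int} over $(0,t)$, we obtain
$$
\int_0^tk(t-s)(u(s)-a)\dd s=\int_0^t(t-s)f(s)\dd s,\qquad t\in I.
$$
Put $k_1(t):=\int_0^tk(s)\dd s$. Then $a=a_0(t)+a_1(t)$, where
\begin{equation}\label{eq:decomp}
a_0(t):=\frac1{k_1(t)}\int_0^tk(t-s)u(s)\dd s,\qquad a_1(t):=-\frac1{k_1(t)}\int_0^t(t-s)f(s)\dd s.
\end{equation}
By \eqref{eq:mono}, $k(s)\ge sk(t)/t$ for $s\le t$, so $k_1(t)\ge tk(t)/2$. Since $k(t-s)\le k(t)$ and $t-s\le t$, we get
\begin{equation}\label{eq:decompbound}
\|a_0(t)\|_{X_0}\le\frac2t\int_0^t\|u(s)\|_{X_0}\dd s,\qquad\ka(t)\|a_1(t)\|_{X_1}\le\frac2t\int_0^t\|f(s)\|_{X_1}\dd s.
\end{equation}
Adding these bounds proves \eqref{eq:ptrace}. The second assertion follows by taking norms in $E$.\qed

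\subsubsection{Proof of Theorem \ref{thm:ext}}
Take $a_0$ and $a_1$ from Lemma \ref{lem:select}, and put
$$
m(t):=\frac{2K(\ka(t),a)}{\ka(t)}.
$$
By \eqref{eq:mono} and \eqref{eq:K}, $m$ is nondecreasing. Moreover, $\|a_1(t)\|_{X_1}\le m(t)$ and $\ka m\in E\subset\Lloc$. Let $v$ and $g$ be given by Lemma \ref{lem:deriv} with $X=X_1$ and $z=a_1$. Define
$$
u(t):=a-v(t)=\frac2t\int_{t/2}^ta_0(s)\dd s,\qquad f(t):=-g(t).
$$
Then \eqref{eq:deriv} is exactly \eqref{eq:int}. Using \eqref{eq:mono} and \eqref{eq:K} again, we find
$$
\|u(t)\|_{X_0}\le2K(\ka(t/2),a)\le4K(\ka(t),a),\qquad\|f(t)\|_{X_1}\le16K(\ka(t),a).
$$
These bounds show that $(u,f,a)$ is a solution, and they give \eqref{eq:pext} and the norm estimate.

Finally, $\|u(t)-a\|_{X_1}\le m(t)$. If $m(0+)>0$, then $\ka\le\ka m/m(0+)\in E$. Hence $m(0+)=0$ whenever $\ka\notin E$.\qed

\begin{proof}[Proof of Corollary \ref{cor:Ap}]
The function $P|h|$ is dominated by the Hardy--Littlewood maximal function of $h\one_{\bR_+}$. So $P$ is bounded on $E$, with a bound depending only on $p$ and $[w]_{A_p}$ \cite[Chapter 7]{Gra}. Now apply Theorems \ref{thm:trace} and \ref{thm:ext} and Proposition \ref{prop:norm}.
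\end{proof}

\begin{rem}\label{rem:unique}
Let $P$ be bounded on $E$, and let $X_1\ne\{0\}$. Among solutions with $f\in E(X_1)$, the function $u$ determines $a$ if and only if $\ka\notin E$. For the Caputo derivative and power weights, this dichotomy appears in \cite[Section 2]{KW}.

To prove it, let $(0,f,a)$ be a solution with $f\in E(X_1)$ and $a\ne0$. Then $a=a_1(t)$ in \eqref{eq:decomp}, and \eqref{eq:decompbound} gives $\ka\in E$. Conversely, let $\ka\in E$. Then $b=0$, because $E\subset\Lloc$, and $\kappa\in E$, because $\kappa\le\ka$. So $(0,-\kappa a,a)$ is such a solution for every nonzero $a\in X_1$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:weights}: the class of weights}
Sawyer's theorem \cite{Saw} states that the operator $\cM^-g(x):=\sup_{h>0}h^{-1}\int_{x-h}^x|g(s)|\dd s$ is bounded on $L_p(\bR,w\dd t)$ if and only if $w\in A_p^-$. We have $|P[g(y+\cdot)](t)|\le\cM^-(g\one_{(y,\infty)})(y+t)$. Hence (iii) implies that $P$ is bounded on $E_y$ uniformly in $y$, and (i) follows from Theorem \ref{thm:trace}. Clearly (i) implies (ii).

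Assume (ii), with $C\ge1$. Put $\varepsilon:=(2C)^{-p}$ and $\sigma:=w^{-1/(p-1)}$. We write $w(y,z):=\int_y^zw(t)\dd t$, and similarly for other weights. Fix $x\in\bR$ and $h>0$, and put $c:=x+h$. Let $X_0$ and $X_1$ be the scalar field with the norms $|\cdot|$ and $2h|\cdot|$, respectively. For the pair $(1,0)$ we then have $K(\ka(t),1)=1\wedge(2h/t)$.

\textbf{Step 1)} We claim that if $x-h\le y<z\le x$ and $w(y,z)\le\varepsilon\,w(y,c)$, then
\begin{equation}\label{eq:piece}
\sigma(y,z)\le\left(\frac{(4Ch)^p}{w(y,c)}\right)^{\frac1{p-1}}.
\end{equation}
For a positive integer $n$, let $\sigma_n:=\sigma\wedge n$ and $g:=\sigma_n\one_{(y,z)}/\sigma_n(y,z)$. Since $\sigma_n^pw\le\sigma_n$, we have $\int_\bR g^pw\dd t\le\sigma_n(y,z)^{1-p}$. Consider the solution
$$
a=1,\qquad f(t)=-g(y+t),\qquad u(t)=1-\int_0^tg(y+s)\dd s.
$$
Here $0\le u\le\one_{(0,z-y)}$ on $\bR_+$. Also $K(\ka(t),1)=1$ for $t\le c-y$, because $c-y\le2h$. Thus \eqref{eq:shift} gives
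$$
w(y,c)^{1/p}\le C\,w(y,z)^{1/p}+2Ch\,\sigma_n(y,z)^{(1-p)/p}.
$$
The first term on the right is at most half of the left side. Absorbing it and letting $n\to\infty$ proves \eqref{eq:piece}.

\textbf{Step 2)} We subdivide $(x-h,x)$ according to the size of the weight, as is customary for one-sided weights. The function $z\mapsto w(z,c)$ is continuous and strictly decreasing. So there are points $x=z_0>z_1>\dots>z_N=x-h$ with
$$
w(z_j,c)=(1-\varepsilon)^{-j}w(x,c)\quad(0\le j<N),\qquad w(z_N,c)\le(1-\varepsilon)^{-N}w(x,c).
$$
Then $w(z_{j+1},z_j)\le\varepsilon\,w(z_{j+1},c)$ for $0\le j<N$. Apply \eqref{eq:piece} to each interval $(z_{j+1},z_j)$, and use $w(z_{j+1},c)\ge w(z_j,c)$. Summing over $j$ gives
$$
\sigma(x-h,x)\le\left(\frac{(4Ch)^p}{w(x,x+h)}\right)^{\frac1{p-1}}\sum_{j=0}^\infty(1-\varepsilon)^{\frac j{p-1}}.
$$
This is the $A_p^-$ condition, with a constant depending only on $p$ and $C$.\qed

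\begin{rem}
A necessary condition also holds for a general space $E$ and a fixed initial time. Take $b=0$, $X_0=\{0\}$, $X_1=\bR$, and the solution $(0,-\kappa,1)$. A trace estimate with constant $C$ then reads $\|P\kappa\|_E\le C\|\kappa\|_E$. So a trace estimate that is uniform in the kernel forces Hardy's inequality for nonnegative nonincreasing functions. If $E$ is rearrangement invariant, this is equivalent to the boundedness of $P$, since $P|h|\le Ph^*$ for the decreasing rearrangement $h^*$.

We do not claim that Hardy's inequality is necessary for each individual kernel. For $b=0$ and $\kappa\equiv1$, equation \eqref{eq:int} says $a=u-f$, and the trace estimate holds in every $E$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:linear}: linear extension}
Part (i) follows from Proposition \ref{prop:smooth}, because $D(A)$ is dense and $A$ is closed.

In (ii), necessity and the lower bound for the norm of a solution follow from Theorem \ref{thm:trace} with $(X_0,X_1)=(D(A),X)$ and $f=-Au$.

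For sufficiency, note that $\|R(t)\|_{D(A)\to D(A)}\le M$. By (i), we also have $\|R(t)\|_{X\to D(A)}\lesssim\ka(t)$ for $t\in I$. Indeed, if $T<\infty$, then $\ka\ge\ka(T)>0$ on $I$. If $A$ is invertible, then the graph norm is equivalent to $\|A\cdot\|$. Applying these two bounds to the decompositions of $a$, we obtain
$$
\|R(t)a\|_{D(A)}\lesssim K(\ka(t),a),\qquad t\in I.
$$
The function $u:=R(\cdot)a$ is strongly measurable in $D(A)$. Indeed, if $x_n\in D(A)$ and $x_n\to a$ in $X$, then the functions $R(\cdot)x_n$ are right-continuous in $D(A)$, and by (i) they converge pointwise to $u$ in $D(A)$. Hence $\|u\|_{E(D(A))}\lesssim\|a\|_{\ka,E}$. In particular, $\|Au\|\in\Lloc$.

It remains to check \eqref{eq:int} for $(u,-Au,a)$. Apply the bounded operator $(1+A)^{-1}$ to both sides. The result is the identity of Proposition \ref{prop:solve} for $x=(1+A)^{-1}a$. Since $(1+A)^{-1}$ is injective, \eqref{eq:int} holds.\qed

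\section{Trace theorems for two different function spaces}\label{sec:two}

Let $E_0$ and $E_1$ be Banach function spaces on $I$. Following the method of Lions and Peetre \cite{LP}, put
$$
\|a\|_{\ka,E_0,E_1}:=\inf\big(\|a_0\|_{E_0(X_0)}+\|\ka\,a_1\|_{E_1(X_1)}\big).
$$
The infimum runs over all strongly measurable $a_i:I\to X_i$ with $a=a_0(t)+a_1(t)$ a.e. Let $Qh(t):=\int_t^Th(s)\,\mathrm ds/s$ be the adjoint of $P$. For fractional smoothness and power weights, trace estimates with two different exponents are proved in \cite{ALV}.

\begin{thm}[Trace and extension theorem; two spaces]\label{thm:two}
Let $P$ and $Q$ be bounded on $E_0$, and let $P$ be bounded on $E_1$. Then for every $a\in X_0+X_1$,
$$
\inf\big(\|u\|_{E_0(X_0)}+\|f\|_{E_1(X_1)}\big)\simeq\|a\|_{\ka,E_0,E_1},
$$
where the infimum runs over all solutions $(u,f,a)$ of \eqref{eq:main}. The constants depend only on the norms of these three operators.
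\end{thm}

\begin{proof}
The inequality $\gtrsim$ follows from \eqref{eq:decomp} and \eqref{eq:decompbound}.

For the converse, let $a\ne0$. Take a decomposition with $h_0:=\|a_0\|_{X_0}\in E_0$ and $h_1:=\ka\|a_1\|_{X_1}\in E_1$. Lemma \ref{lem:deriv} requires a monotone bound on the $X_1$-component, so we first modify the decomposition.

\textbf{Step 1)} Put
$$
H(t):=(P+Q)h_0(t)=\int_0^T\frac{h_0(s)}{s\vee t}\dd s,\qquad\eta(t):=\frac{Ph_1(t)}{\ka(t)}=\frac1{k(t)}\int_0^th_1(s)\dd s.
$$
The function $H$ is finite and nonincreasing, and $H(t/2)\le2H(t)$. If $T=\infty$, then $H(t)\to0$ as $t\to\infty$ by dominated convergence. Since $\ka$ is nonincreasing,
\begin{equation}\label{eq:avg}
a=Pa_0(s)+Pa_1(s),\qquad\|Pa_0(s)\|_{X_0}\le H(s),\qquad\|Pa_1(s)\|_{X_1}\le\eta(s)
\end{equation}
for all $s\in I$.

Let $m(t):=2\inf_{t\le s<T}\eta(s)$. Then $m$ is nondecreasing, and $\ka m\le2Ph_1\in E_1\subset\Lloc$. We claim that for each $t\in I$ there is $s\in[t,T)$ with $\eta(s)\le m(t)$. This is clear if $m(t)>0$ or $\eta(t)=0$. Suppose that $m(t)=0<\eta(t)$, and take $s_n\ge t$ with $\eta(s_n)\to0$. Since $\eta(s_n)\ge\eta(t)k(t)/k(s_n)$, we must have $T=\infty$ and $s_n\to\infty$. Then \eqref{eq:avg} gives $\|a\|_{X_0+X_1}\le H(s_n)+\eta(s_n)\to0$. This contradicts $a\ne0$ and proves the claim.

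\textbf{Step 2)} For each $j\in\bZ$ with $2^j<T$, choose $s_j\in[2^j,T)$ with $\eta(s_j)\le m(2^j)$. Put $\widetilde a_i(t):=Pa_i(s_j)$ for $t\in I\cap[2^j,2^{j+1})$. By \eqref{eq:avg},
$$
a=\widetilde a_0(t)+\widetilde a_1(t),\qquad\|\widetilde a_0(t)\|_{X_0}\le H(t/2)\le2H(t),\qquad\|\widetilde a_1(t)\|_{X_1}\le m(t).
$$
Apply Lemma \ref{lem:deriv} with $z=\widetilde a_1$, and set $u:=a-v$ and $f:=-g$. Then $u(t)=\frac2t\int_{t/2}^t\widetilde a_0(s)\dd s$, and $(u,f,a)$ is a solution with
$$
\|u(t)\|_{X_0}\le4(P+Q)h_0(t),\qquad\|f(t)\|_{X_1}\le16Ph_1(t).
$$
Taking norms and then the infimum over all decompositions finishes the proof.
\end{proof}

\begin{rem}
The hypotheses hold for $E_i=L_{p_i}(I,w_i\dd t)$ with $p_i\in(1,\infty)$ and $w_i\in A_{p_i}$. The bound for $Q$ follows by duality, since $w_0^{-1/(p_0-1)}\in A_{p_0/(p_0-1)}$. In this case, $a$ is an initial value if and only if
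$$
\int_0^T\inf_{a=x+y}\Big(\|x\|_{X_0}^{p_0}w_0(t)+\ka(t)^{p_1}\|y\|_{X_1}^{p_1}w_1(t)\Big)\dd t<\infty.
$$
Necessity is immediate from Theorem \ref{thm:two}. For sufficiency, choose one almost optimal decomposition on each of the sets $\{2^j\le\ka^{\,p_1}w_1/w_0<2^{j+1}\}$, as in Lemma \ref{lem:select}.
\end{rem}

\appendix
\section{Examples of trace spaces}\label{sec:ex}

Let $T=1$, $p,q\in(1,\infty)$, $E=L_p(I,w\dd t)$, and $(X_0,X_1)=(W_q^2(\bR^d),L_q(\bR^d))$. Put
$$
\omega_2(a,h):=\sup_{|y|\le h}\|a(\cdot+y)-2a+a(\cdot-y)\|_{L_q}.
$$
The classical formula for the $K$-functional of this couple \cite[Chapter 5, Theorem 4.12]{BS} gives
$$
K(\tau,a)\simeq\|a\|_{L_q}+\tau\,\omega_2(a,\tau^{-1/2}),\qquad\tau\ge1.
$$
By Theorem \ref{thm:linear}, each space below is also the exact set of data for which $\partial_t^{b,\kappa}u=\Delta u$ has a solution in $E(W_q^2)$.

\begin{example}[Caputo derivative]
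Here $\ka(t)=t^{-\alpha}/\Gamma(2-\alpha)$. Let $w=t^\gamma$ with $-1<\gamma<p-1$. The substitution $h=t^{\alpha/2}$ gives
$$
\|a\|_{\ka,E}^p\simeq\|a\|_{L_q}^p+\int_0^1\big(h^{-s}\omega_2(a,h)\big)^p\,\frac{\mathrm dh}h,\qquad s:=2-\frac{2(1+\gamma)}{\alpha p}.
$$
For $s>0$ this is the Besov space $B_{q,p}^s$ found in \cite{KW,CLSW}. For $s<0$ it is $L_q$.

At the critical order $s=0$, we still have $\ka\notin E$, so $u$ determines $a$ by Remark \ref{rem:unique}. The trace space then consists of those $a\in L_q$ for which
$$
\int_0^1\omega_2(a,h)^p\,\frac{\mathrm dh}h<\infty.
$$
In general this is not the Fourier-analytic space $B_{q,p}^0$. For $p=q=2$, $\gamma=0$, and $\alpha=1/2$, the condition reads $\int_{\bR^d}|\widehat a(\xi)|^2\log(\ee+|\xi|)\dd\xi<\infty$, whereas $B_{2,2}^0=L_2$.
\end{example}

\begin{example}[Distributed order]\label{ex:dist}
For $\int_0^1\partial_t^\alpha\dd\alpha$ and $t\in(0,1)$, we have
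$$
\kappa(t)=\int_0^1\frac{t^{-\alpha}\dd\alpha}{\Gamma(1-\alpha)}\simeq\frac1{t\log^2(\ee^2/t)},\qquad\ka(t)=\int_0^1\frac{t^{-\alpha}\dd\alpha}{\Gamma(2-\alpha)}\simeq\frac1{t\log(\ee^2/t)}.
$$
Let $w=t^\gamma$ with $-1<\gamma<p-1$. Substitute $h^2=\frac12t\log(\ee^2/t)$, so that $\mathrm dh/h\simeq\mathrm dt/t$ and $t\simeq h^2/\log(\ee/h)$. We obtain
$$
\|a\|_{\ka,E}^p\simeq\|a\|_{L_q}^p+\int_0^1\frac{\big(h^{-s}\omega_2(a,h)\big)^p}{\log^{1+\gamma}(\ee/h)}\,\frac{\mathrm dh}h,\qquad s:=2-\frac{2(1+\gamma)}p.
$$
\end{example}

\begin{example}[Logarithmic kernel]
Let $b=0$ and $\kappa(t)=\int_t^\infty\ee^{-s}\,\mathrm ds/s$, so that $\phi(\lambda)=\log(1+\lambda)$ and $\ka(t)\simeq\log(\ee/t)$ on $(0,1)$. For $\theta\in(0,1)$, let $w(t)=t^{-1}\log^{-1-\theta p}(\ee/t)$. This weight is not the restriction of an $A_p$ weight, because $W(t)\simeq\log^{-\theta p}(\ee/t)$ decays more slowly than any power as $t\downarrow0$. It is comparable to a nonincreasing function, so $P$ is bounded on $E$. The substitution $\tau=\log(\ee/t)$ gives
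$$
\|a\|_{\ka,E}^p\simeq\int_1^\infty\big(\tau^{-\theta}K(\tau,a)\big)^p\,\frac{\mathrm d\tau}\tau.
$$
Thus the trace space is $B_{q,p}^{2-2\theta}$.
\end{example}

\end{document}
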